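# Exact critical compactness bound of generalized Tolman VII stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Tolman VII solution describes a static fluid sphere with density $\rho_c(1-\mu r^2/R^2)$, $0<\mu\le1$. The compactness $M/R$ at which it becomes radially unstable has been estimated with trial functions, which cannot establish stability. We reduce Chandrasekhar's criterion for this family to a single Riccati equation and find a transition at a value $\mu_*$ between $0.58$ and $0.60$. For $\mu\le\mu_*$, every regular star is stable, however large its central pressure, and we obtain the critical compactness in closed parametric form. For $\mu>\mu_*$, stability is lost at exactly one compactness, which we enclose rigorously at four values of $\mu$. We also prove that every causal member of the family is stable.

## 1 Introduction

Both equilibrium and stability limit the compactness $C=M/R$ of a relativistic star. For a fluid whose density does not increase outward, equilibrium requires $C<4/9$ [1]. Stability against radial oscillations is decided by the sign of the lowest eigenvalue $\omega_0^2$ of Chandrasekhar's pulsation equation [2, 3]. Exact solutions allow the two restrictions to be compared. The Tolman VII solution [4] and its extension to non-zero surface density [5, 6] suit this purpose, because a single parameter $\mu$ leads from the homogeneous sphere ($\mu=0$) to a star whose density vanishes at the surface ($\mu=1$).

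For $\mu=1$, the variational calculations of Negi and Durgapal [7], Moustakidis [8] and Posada *et al* [9] place the onset of instability at $C\simeq0.3427$. Raghoonundun [10] found that stars with $\mu<1$ can also be stable. The closest work to ours is that of Barman and Sharma [11]. They evaluated the Rayleigh quotient of one trial function for $\mu=0.4,0.5,\dots,1$, with a resolution of about $0.015$ in $C$, and fitted a parabola to the resulting thresholds. A Rayleigh quotient only bounds $\omega_0^2$ from above, so this leaves the stability of the stars below the curve open. For $\mu<0.4$ their procedure gives values above $4/9$.

We determine the sign of $\omega_0^2$ directly. As in [11], the perturbations obey the equation of state of the equilibrium.

**Theorem.** *Let $0<\mu\le1$ and $\beta=3\mu/(5-3\mu)$. Define $\vartheta\in(0,\pi/2)$ and $C_\infty$ by*
$$\beta=\tanh\vartheta\,(\tan\vartheta+\tanh\vartheta),\qquad C_\infty=\frac{2\beta}{(\tan\vartheta+2\tanh\vartheta)^2}.\tag{1}$$
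*Regular stars exist exactly for $0<C<C_\infty$. There is a number $\mu_*\in(0.58,0.60)$ with the following properties.*

*(a) If $\mu\le\mu_*$, every regular star has $\omega_0^2>0$. The critical compactness is therefore $C_*=C_\infty$.*

*(b) If $\mu>\mu_*$, there is a unique $C_*\in(0,C_\infty)$ such that $\omega_0^2>0$ for $C<C_*$ and $\omega_0^2<0$ for $C_*<C<C_\infty$.*

*(c) For $\mu=0.6,\ 0.7,\ 0.8,\ 0.9$, the value $C_*$ lies in $(0.424,0.427)$, $(0.404,0.407)$, $(0.382,0.386)$, $(0.359,0.365)$, respectively.*

Secs. 2 and 3 contain the field equations, the solution and its range of regularity. The Riccati form of the stability criterion is derived in Sec. 4, and the theorem is proved in Sec. 5. Sec. 6 treats causality, and Sec. 7 concludes. All new numerical values come from closed formulas or polynomial arithmetic.

## 2 Einstein field equations

We set $G=c=1$, measure lengths in units of $R$, and write
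$$ds^2=-y^2dt^2+\frac{dr^2}{Z}+r^2d\Omega^2,\qquad Z=z^2=1-\frac{2m(r)}{r}.$$
For a perfect fluid of density $\rho$ and pressure $p$, put
$$x=r^2,\quad s=1-x,\quad w=\frac m{r^3},\quad E=4\pi\rho,\quad P=4\pi p,\quad \Pi=w+P.$$
A prime denotes $d/dx$ and a subscript $r$ denotes $d/dr$. The field equations are
$$Z=1-2xw,\qquad E=3w+2xw',\qquad \frac{y'}y=\frac{\Pi}{2Z},\qquad P'=-(E+P)\frac{y'}y.\tag{2}$$
With $V=2zy'=y\Pi/z$ and $W=(E+P)y$, they imply
$$E+P=\Pi-Z',\qquad V'=\frac{w'}{\Pi}V,\qquad W'=E'y.\tag{3}$$
At the surface, $P=0$ and $y^2=Z=Z_1\equiv1-2C$.

## 3 Generalized Tolman VII solution

### 3.1 Metric and pressure

For $\rho=\rho_c(1-\mu x)$ we have $0<\beta\le3/2$ and
$$Z=1-bx+ax^2=Z_1+2C(1-\beta)s+as^2,\qquad a=2C\beta,\quad b=2C(1+\beta).$$
Thus $a/b=3\mu/5$, $w=(b-ax)/2$ and $E'=-5a/2$. Equation (3) becomes $4z(zy')'=-ay$. Its known solution [4, 6], written as in [12], is $y\propto\sin\theta$ and $\Pi=\sqrt a\,z\cot\theta$, where
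$$\theta(x)=\phi+\frac{\sqrt a}2\int_0^x\frac{dx}z=\phi+\operatorname{artanh}\frac{\sqrt a\,x}{1+z}.\tag{4}$$
The surface condition $\Pi(1)=C$ fixes
$$\phi(C,\beta)=\arctan\sqrt{\frac{2\beta Z_1}C}-\operatorname{artanh}\frac{\sqrt{2C\beta}}{1+\sqrt{Z_1}}.\tag{5}$$

As $C$ increases, $\phi$ decreases strictly from $\pi/2$, and it becomes negative before $Z$ acquires a zero in $[0,1]$. Let $C_\infty$ be its zero. Then $y>0$, and the pressure is finite, exactly when $C<C_\infty$. In that case $W$ decreases to $W(1)\ge0$, so $P$ and $\Pi$ decrease outward.

We shall work with
$$T=\frac a{2\Pi},\qquad U=2ZT=\sqrt a\,z\tan\theta,\qquad H=3b-ax+U.$$
These functions are analytic in $x$, $C$ and $\beta$, up to and including $C=C_\infty$. They satisfy $0\le T\le T(1)=\beta$, $T'>0$ for $x>0$, and
$$U'=\frac a2+T(U+Z'),\qquad U(1)=2\beta Z_1,\tag{6}$$
$$H(1)=6C+2\beta,\qquad H'(1)=\beta(2\beta-3C-2\beta C).\tag{7}$$
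Wherever $H'\ge0$, equation (6) gives $U+Z'>0$, and therefore $H''=T'(U+Z')+T(U'+2a)>0$. Consequently
$$\max H=\max\{H(0),H(1)\},\qquad H'\le\max\{H'(1),0\}.\tag{8}$$

### 3.2 The limit of infinite central pressure

Let $\phi=0$, and put $\vartheta=\theta(1)$, $q=\tanh^2\vartheta$ and $K=\tan\vartheta/\tanh\vartheta$. Equations (4) and (5) give
$$\sqrt{Z_1}=\frac K{2+K},\qquad \beta=q(1+K),\tag{9}$$
which is (1). Both $q$ and $K$ increase with $\vartheta$, so $C_\infty$ decreases strictly from $4/9$ as $\beta$ increases. Substitution in (5) shows that
$$C_\infty>0.42\ \text{ at }\beta=\tfrac{21}{29},\qquad C_\infty>0.4\ \text{ at }\beta=\tfrac65,\qquad C_\infty>0.386\ \text{ at }\beta=\tfrac32.\tag{10}$$
In particular, $1<K<2$. From now on, a dot denotes $d/d\beta$ along the curve $C=C_\infty(\beta)$.

**Lemma 1.** *On this curve the following estimates hold.*

*(i) $-\dot C\le0.042$ for $\beta\le3/4$, and $-\dot C\le4/81$ for $\beta\le1$.*

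*(ii) $Z_1>\mu/5$ for $\beta\le1$.*

*(iii) $Z_m\equiv\min Z=1-\dfrac{b^2}{4a}>\dfrac1{12}+\dfrac{37\mu}{360}>\dfrac16$ for $\beta\ge1$.*

*Proof.* The function $F(t)=\tan(\operatorname{artanh}t)$ solves $(1-t^2)F'=1+F^2$. The function $F_0=t(3-t^2)/(3-3t^2)$ has the same initial value, and
$$1+F_0^2-(1-t^2)\frac{dF_0}{dt}=\frac{4t^6}{9(1-t^2)^2}\ge0.$$
Hence $F\ge F_0$, that is, $K\ge K_0(q)\equiv(3-q)/(3-3q)$. It follows that $3(K-1)\ge q(3K-1)\ge\beta$.

(i) Differentiating (9), we find
$$-\dot C=\tfrac12\sqrt{Z_1}\,\bigl(1-\sqrt{Z_1}\bigr)^2\dot K\le\tfrac2{27}\dot K,\qquad \dot K=\frac{(1+K)\,[1-K(1-\beta)]}{\beta\,[K+3-\beta(2-K)]}.$$
For $\beta\le1$, the bound $K\ge1+\beta/3$ gives $1-K(1-\beta)\le\beta(2+\beta)/3$. The bracket in the denominator is at least $\frac{13}8(1+K)$ for $\beta\le3/4$, and at least $\frac32(1+K)$ for $\beta\le1$. Thus $\dot K\le22/39$ and $\dot K\le2/3$, respectively.

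(ii) Define $v\in(0,1)$ by $\beta=v(1+K_0(v))=v(6-4v)/(3-3v)$. Then $q\le v$, so $K=\beta/q-1\ge K_0(v)$, and
$$Z_1\ge\frac{(3-v)^2}{(9-7v)^2}.\tag{11}$$
The right side exceeds $(1+\beta)/12$ when $81-405v+807v^2-687v^3+196v^4>0$. For $\beta\le1$ we have $v<0.41$, and this polynomial is at least $81-405v+525v^2>0$. Finally, $(1+\beta)/12\ge\beta/(3+3\beta)=\mu/5$.

(iii) Here $0.4<v<0.54$, and (11) gives
$$\sqrt{1-Z_m}\le\frac{3+3v-4v^2}{\sqrt v\,(9-7v)}=\frac{4\sqrt v}7+\frac{15}{49\sqrt v}+\frac{12}{49\sqrt v\,(9-7v)}.$$
The right side is convex in $\sqrt v$. Its square is below $0.8243$, $0.8138$ and $0.8107$ at $v=0.4$, $0.45$ and $0.54$, respectively. For $v\le0.45$ we therefore have $Z_m>0.1757$ and $\mu<0.89$. For $v\ge0.45$ we have $Z_m>0.1862$ and $\mu\le1$. In both cases (iii) follows. ∎

## 4 Stability: Riccati form of Chandrasekhar's criterion

A radial mode $\delta r=yr^{-2}u\,e^{i\omega t}$ satisfies [2, 3]
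$$(\mathcal Pu_r)_r+(\mathcal Q+\omega^2\mathcal W)u=0,\tag{12}$$
where
$$\mathcal P=\frac{(\rho+p)y^3}{zr^2}\frac{dp}{d\rho},\qquad \mathcal Q=\frac{y^3}{zr^2}\left[\frac{p_r^2}{\rho+p}-\frac{4p_r}r-\frac{8\pi p(\rho+p)}Z\right],\qquad \mathcal W=\frac{(\rho+p)y}{z^3r^2}.$$
The boundary conditions are $u=O(r^3)$ at the centre and $\mathcal Pu_r\to0$ at the surface. The fundamental mode $u_0$ can be taken positive and bounded on $(0,1]$. We use the classical Sturm comparison of $u_0$ with the zero-frequency solution that is regular at the centre.

### 4.1 Reduction of the pulsation equation

Put $h=y_r/y$ and $\Lambda=y_r/(zr^2|E_r|)$. By (2),
$$4\pi\mathcal P=\Lambda W^2,\qquad 4\pi\mathcal Q=\frac{Wy^2}{zr^2}\left(h^2+\frac{4h}r-\frac{2P}Z\right).$$
Since $\Lambda W_r=-y^2h/(zr^2)$, the substitution $f=Wu$ turns (12), with $\omega=0$, into
$$(\Lambda f_r)_r+\left[\frac{4\pi\mathcal Q}{W^2}+\frac1W\left(\frac{y^2h}{zr^2}\right)_r\right]f=0.\tag{13}$$
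The field equations give $(r^2zy_r)_r=r^2y(E+3P)/z$, so
$$\left(\frac{y^2h}{zr^2}\right)_r=\frac{y^2}{zr^2}\left(\frac{E+3P}Z+h^2-\frac{hZ_r}Z-\frac{4h}r\right).$$
They also give $2h-Z_r/Z=2r(E+P)/Z$. The bracket in (13) therefore equals
$$\frac{y(1+2rh)}{r^2z^3}=\frac VZ\left(\frac1{\Pi r^2}+\frac2Z\right).$$

For the generalized Tolman VII solution, $\Lambda=V/(5ar^2Z)$ and $V'=-TV$. With $f=r^3g(x)$, equation (13) reduces to
$$2xZg''+5g'+H\,(g-xg')=0.\tag{14}$$
Let $g$ be the regular Frobenius solution with $g(0)=1$. It depends smoothly on the parameters. Define
$$N=g-xg',\qquad \chi=-\frac{5g'}N.$$
Then $5g=N(5-x\chi)$, $2ZN'=(H-\chi)N$, and
$$2xZ\chi'=(H-\chi)(5-x\chi),\qquad \chi(0)=H(0).\tag{15}$$
For $0<C\le C_\infty$, set
$$\Phi(C,\beta)=\chi(1)-\chi_s,\qquad \chi_s=3+\frac{4\beta}3\le5,$$
with $\Phi=+\infty$ if $N$ has a zero in $[0,1]$.

We shall repeatedly use an elementary positivity principle.

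**(P)** *Let $\kappa$ be continuous with $\kappa(0)>0$. If a $C^1$ function $\delta$ satisfies $2xZ\delta'+\kappa\delta\ge0$ on $[0,x_0]$, then $\delta\ge0$ there. Moreover, $\delta(x_0)>0$ unless equality holds throughout.*

This holds because the integrating factor $\exp\int\kappa\,dx/(2xZ)$ tends to zero as $x\to0$.

By (15), $\chi$ cannot decrease to zero, and $x\chi$ can cross the value $5$ only upward. Hence $\Phi\le0$ implies $x\chi<5$ on $[0,1)$. As long as $x\chi\le5$, principle (P) gives
$$\min H\le\chi\le\max H.\tag{16}$$

**Proposition 1.** *For $C<C_\infty$, the eigenvalue $\omega_0^2$ is positive, zero or negative according as $\Phi$ is negative, zero or positive.*

*Proof.* For $u=f/W$, Green's identity reads
$$\omega_0^2\int_0^{r_1}\mathcal W\,uu_0\,dr=\mathcal P\,(u_ru_0-u\,u_{0,r})\big|_{r_1}.$$

Suppose first that $g$ vanishes in $(0,1)$. Taking $r_1$ to be the first zero of $u$, we get $\omega_0^2<0$. In this case either $N$ has a zero or $x\chi$ reaches $5$ before $x=1$, so $\Phi>0$.

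Suppose next that $g>0$ on $[0,1)$. While $N>0$ we have $x\chi\le5$, so (16) bounds $N'/N$. Hence $N>0$ on $[0,1]$. Let $r_1\to1$. The term $\mathcal Pu\,u_{0,r}$ tends to zero. This includes the case $\mu=1$, where $\mathcal Pu_{0,r}=O(s^2)$ and $u=O(1/s)$. The limit of $4\pi\mathcal Pu_r=\Lambda(Wf_r-W_rf)$ is a positive multiple of
$$(3-2\beta)f_r(1)+10\beta f(1)=3N(1)\,[\chi_s-\chi(1)].$$
Thus $\omega_0^2$ has the sign of $-\Phi$. ∎

### 4.2 Comparison functions

The method of upper and lower solutions now gives sufficient conditions for both stability and instability. For smooth functions $\tilde U$ and $\tilde\chi\le5$ on $[0,1]$, define
$$R_U=aZ+\tilde U(\tilde U+Z')-2Z\tilde U',\qquad R_\chi=2xZ\tilde\chi'+(\tilde\chi-3b+ax-\tilde U)(5-x\tilde\chi).\tag{17}$$

**Lemma 2.**

*(+) If $R_U,R_\chi\ge0$ and $\tilde U(1)\ge2\beta Z_1$, then $\chi$ is finite and $\chi\le\tilde\chi$ on $[0,1]$. If also $\tilde\chi(1)<\chi_s$, then $\Phi<0$.*

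*(−) If $R_U,R_\chi\le0$, $R_\chi\not\equiv0$, $\tilde U(1)\le2\beta Z_1$ and $\tilde\chi(1)\ge\chi_s$, then $\Phi>0$.*

*Proof.* By (6),
$$2Z(\tilde U-U)'=(\tilde U+U+Z')(\tilde U-U)-R_U.$$
Integrating inward gives $\tilde U\ge U$ in case (+) and $\tilde U\le U$ in case (−). The difference $\delta=\tilde\chi-\chi$ obeys
$$2xZ\delta'+[5+x(H-\chi-\tilde\chi)]\,\delta=R_\chi+(\tilde U-U)(5-x\tilde\chi).$$
In case (+), principle (P) gives $0<\chi\le\tilde\chi$, so $\chi$ stays finite. In case (−), either $\Phi=+\infty$ or (P) gives $\chi(1)>\tilde\chi(1)$. ∎

## 5 Critical compactness of the generalized Tolman VII solution

### 5.1 Uniqueness of the threshold

**Proposition 2.** *For fixed $\beta$, the function $\Phi$ has at most one zero in $0<C\le C_\infty$. It is negative below that zero and positive above it. If there is no zero, $\Phi<0$ throughout.*

*Proof.* We show that $X=C\,\partial_C\chi$ is positive at $x=1$ whenever $\Phi\le0$. Differentiating (15) gives
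$$2xZX'+[5+x(H-2\chi)]X=\frac{5-x\chi}Z\,\Sigma,\qquad \Sigma=3b-ax-(1-Z)\chi-S,\tag{18}$$
where $S=-2Z^2C\,\partial_CT$. By (P), it suffices to prove that $\Sigma>0$.

*Step 1: an upper bound for $S$.* Equation (6) is equivalent to $T'=T^2+(a-2Z'T)/(4Z)$ with $T(1)=\beta$. Hence $S(1)=0$ and $\mathcal L[S]=0$, where
$$\mathcal L[S]=-S'+\frac{3Z'}{2Z}S-\frac a2+T\,(2S+Z').$$
Integrating inward shows that $S\le\bar S$ for any continuous, piecewise smooth $\bar S$ with $\bar S(1)=0$ and $\mathcal L[\bar S]\ge0$.

For $\beta\le1$, take
$$\bar S=kas\,\frac Z{Z_1},\qquad k=\max\{1,\tfrac32-\beta\}.$$
The first two terms of $\mathcal L[\bar S]$ add up to $ka[Z_1+C(1-\beta)s]/Z_1\ge ka$. Also $2\bar S+Z'\ge-2C(1-\beta)$ and $0\le T\le\beta$. Thus $\mathcal L[\bar S]\ge a(k-\frac32+\beta)\ge0$.

For $\beta\ge1$, write $Z=Z_m+a(x-x_m)^2$, where $x_m=5/(6\mu)$. Put $\hat x=(1+x_m)/2$ and take
$$\bar S=a(\hat x-x)\frac Z{Z_m}\quad(x\le x_m),\qquad \bar S=\frac{as}2\quad(x\ge x_m).$$
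For $x\ge x_m$ we have $Z'\ge0$, so $\mathcal L[\bar S]\ge0$. For $x\le x_m$ we have $2\bar S+Z'\ge0$, and the first two terms add up to
$$a\left[1-\frac{a(x_m-x)(\hat x-x_m)}{Z_m}\right].$$
This is at least $a/2$, because $\hat x-x_m\le x_m/10$ and, by Lemma 1(iii), $ax_m^2=1-Z_m\le5Z_m$.

*Step 2: comparison with the limiting star.* A label $\infty$ marks a quantity evaluated at $C=C_\infty$. We claim that
$$S<a\Gamma,\qquad \Gamma=\frac5\mu Z^\infty-x.\tag{19}$$
Note that $Z/\min Z$ is at least $1$ and does not decrease with $C$.

For $\beta\le1$ we have $5Z_1^\infty/\mu>k$. This is Lemma 1(ii) when $\beta\ge1/2$. When $\beta\le1/2$, it follows from $Z_1^\infty>1/9$ and $(1+\beta)/(3\beta)\ge\frac32-\beta$. Therefore
$$\Gamma-\frac{\bar S}a>\frac{Z^\infty}{Z_1^\infty}\,kx-x\ge0.$$

For $\beta\ge1$, Lemma 1(iii) states that $5Z_m^\infty/\mu>\hat x+1/72$. On $[0,x_m]$ this gives $\Gamma-\bar S/a>(Z^\infty/Z_m^\infty)x-x\ge0$. On $[x_m,1]$ it gives
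$$\Gamma-\frac s2=\frac5\mu Z_m^\infty-\hat x+3b_\infty(x-x_m)^2-\frac{x-x_m}2>\frac1{72}-\frac1{48b_\infty}>0,$$
since $b_\infty>3/2$ by (10). This proves (19).

*Step 3: positivity of $\Sigma$.* At the centre, (19) gives $C\,\partial_CH(0)=3b-S(0)>0$ for every $C\le C_\infty$. Hence $H(0)\le3b_\infty$. Also $H(1)\le3b_\infty$, by (7) and $C_\infty>1/3$. If $\Phi\le0$, then (8) and (16) yield $\chi\le3b_\infty$. Since $(1-Z)b_\infty=(1-Z^\infty)b$,
$$\Sigma\ge3bZ^\infty-ax-S=a\Gamma-S>0.$$

*Step 4: conclusion.* The set $\{\Phi<0\}$ is open. The set $\{\Phi\le0\}$ is closed, because (16) keeps $N$ away from zero on it. Thus $\Phi$ can change sign only at a zero, and we have shown that $\partial_C\Phi>0$ at every zero.

For small $C$ we have $\max H\le3b+2\beta<\chi_s$. Lemma 2, with $\tilde U=U$ and $\tilde\chi=\max H$, then gives $\Phi<0$. The proposition follows. ∎

### 5.2 The limiting configurations

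By Proposition 2, a threshold occurs among the regular stars exactly when $\Phi_\infty\equiv\Phi(C_\infty,\beta)$ is positive.

**Proposition 3.** *The function $\Phi_\infty$ is finite, continuous and strictly increasing for $0<\mu\le0.7$. It is positive for $0.7\le\mu\le1$.*

*Proof.* Throughout the proof, $C=C_\infty(\beta)$, so that $U(0)=0$.

*Case $\beta\le21/29$, that is, $\mu\le0.7$.* By (10) and Lemma 1,
$$0.42<C<\tfrac49,\quad z>\tfrac13,\quad -0.042\le\dot C<0,\quad \dot a>0.77,\quad \frac{\dot a}a>1,\quad \frac a{Z_1}<3b<\frac{14}3.$$
The function $U+Z'$ has derivative $5a/2$ at any zero, and it equals $2(\beta-C-\beta C)<0$ at $x=1$. It is therefore negative on $[0,1]$. Since $-TZ'\le a$, equation (6) gives
$$\frac a2\le-H'\le\frac{3a}2.$$

Take $\tilde U=U$ and $\tilde\chi=3b-5ax/14$. Then $\tilde\chi-H\ge ax/7$. Also $5-x\tilde\chi\ge5Z$, because $a/b\le0.42<28/65$. Hence $R_\chi\ge0$. By Lemma 2, $\chi$ is finite and $5-x\chi\ge5Z$.

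The difference $\eta=\chi-H$ obeys $2xZ\eta'+(5-x\chi)\eta=-2xZH'$. Principle (P) now gives
$$0\le\eta\le\frac{3ax}7.\tag{20}$$
Differentiating (15) along the curve, we find that $Y=\dot\chi-\frac43$ satisfies
$$2xZY'+(5-x\chi-x\eta)Y=(5-x\chi)\left(\dot H+\frac{\eta\dot Z}Z-\frac43\right)+\frac43x\eta.\tag{21}$$
Since $\dot\Phi_\infty=Y(1)$, it suffices to show that $\dot H+\eta\dot Z/Z>4/3$.

From $\dot Z=-2\dot Cx-\dot axs$ we have $-\dot axs\le\dot Z\le0.084$. Together with (20), this gives $\eta\dot Z/Z\ge-2\dot ax^2s$. Next, by (4),
$$U=ax\,\frac z{1+z}\,\frac{\tan\theta}{\tanh\theta}\ge\frac{ax}4,\qquad \tanh\theta=\frac{\sqrt a\,x}{1+z}.$$
At fixed $x>0$, the angle $\theta$ increases with $\beta$, because $\dot a/a>1>\dot Z/[z(1+z)]$. The factor $\tan\theta/\tanh\theta$ therefore increases too, and
$$\dot U\ge\frac{\dot aU}a\left[1-\frac{axs}{2Z(1+z)}\right]\ge\frac{\dot ax}6.$$
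The last step uses $Z/a\ge\frac3{14}+s^2\ge\frac98xs$. Collecting these bounds, we obtain
$$\dot H+\frac{\eta\dot Z}Z\ge4C+(6+4\beta)\dot C+\dot a\left(s+\frac x6-2x^2s\right).$$
The last parenthesis has minimum $2/27$, attained at $s=1/6$. The right side thus exceeds $1.306+0.057>4/3$, as required.

*Case $21/29\le\beta\le1$.* By (16), it suffices to show that $\min H>\chi_s$. Since $C>0.4$, equation (7) gives $H'(1)<0$, and so $\min H=H(1)$ by (8). The difference $H(1)-\chi_s=6(C-\frac12+\frac\beta9)$ is positive at $\beta=21/29$, by (10). It increases with $\beta$, by Lemma 1(i).

*Case $1\le\beta\le3/2$.* We again show that $\min H>\chi_s$. By (10), $C>0.4$ for $\beta\le6/5$, and $C>0.386$ for $\beta\ge6/5$.

The function $ax/3$ is a lower solution of (6) starting from $x=0$. Indeed, the required inequality is $1-2bx+\frac{10}3ax^2\ge0$, which follows from $Z_m>1/6$. Hence $U\ge ax/3$. For $x\le3/4$ this gives $H\ge C(6+5\beta)>\chi_s$ on both ranges of $\beta$.

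For $x\ge3/4$, equation (8) gives $H\ge H(1)-\frac14\max\{H'(1),0\}$. Here $H(1)>\chi_s$, and
$$H(1)-\tfrac14H'(1)-\chi_s=6C-3+\tfrac23\beta-\tfrac14\beta(2\beta-3C-2\beta C).$$
This expression increases with $C$ and is concave in $\beta$. At $(C,\beta)=(0.4,1)$, $(0.4,1.2)$, $(0.386,1.2)$ and $(0.386,1.5)$, it exceeds $0.06$, $0.12$, $0.02$ and $0.05$, respectively. It is therefore positive on both ranges. ∎

### 5.3 Location of the thresholds

Table 1 lists polynomials to which Lemma 2 applies. The conditions at $x=1$ can be read from their constant terms, and $\tilde\chi<5$ in every row.

**Table 1.** Comparison functions, given by their coefficients of $1,s,s^2,\dots$, where $s=1-x$.

| Row | $\mu$ | $C$ | Case | $\tilde U$ | $\tilde\chi$ |
|---|---|---|---|---|---|
| 1 | 0.58 | 0.4287 | + | 0.1525, −0.075, −0.06 | 3.7115, 0.322, −0.07 |
| 2 | 0.6 | 0.424 | + | 0.171, −0.11 | 3.749, 0.32 |
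| 3 | 0.6 | 0.427 | − | 0.164, −0.125, 0.02, −0.1 | 3.75, 0.29, −0.08 |
| 4 | 0.7 | 0.404 | + | 0.279, −0.31, 0.46, −0.53, 0.2 | 3.965, 0.245, 0.33, −0.44, 0.18 |
| 5 | 0.7 | 0.407 | − | 0.269, −0.33, 0.46, −0.57, 0.21 | 3.966, 0.25, 0.21, −0.22 |
| 6 | 0.8 | 0.382 | + | 0.436, −0.655, 1.08, −1.06, 0.38 | 4.2307, 0.145, 0.61, −0.63, 0.245 |
| 7 | 0.8 | 0.386 | − | 0.42, −0.69, 1.16, −1.23, 0.43 | 4.231, 0.135, 0.6, −0.66, 0.23 |
| 8 | 0.9 | 0.359 | + | 0.663, −1.295, 2.24, −2.07, 0.74 | 4.565, 0.005, 0.82, −0.56, 0.15 |
| 9 | 0.9 | 0.365 | − | 0.633, −1.32, 2.3, −2.21, 0.74 | 4.566, 0.025, 0.825, −0.66, 0.12 |

To verify the signs of the residuals (17), we expand them in the Bernstein basis, as $\sum_{j=0}^nc_j\binom njs^jx^{n-j}$. By the inequality of the arithmetic and geometric means, a negative term is dominated by its two positive neighbours if
$$c_j^2\le\frac{4j(n-j)}{(j+1)(n-j+1)}\,c_{j-1}c_{j+1}.\tag{22}$$
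Every negative entry of Table 2 satisfies (22), even after allowing an error of one unit in each entry. No two negative entries share a neighbour. All the residuals therefore have the required signs on $[0,1]$.

**Table 2.** The numbers $10^4c_j$, $j=0,\dots,n$, correct to within one unit. The sign $\pm$ is that of the case in Table 1.

| Row | $\pm R_U$ | $\pm R_\chi$ |
|---|---|---|
| 1 | 62, −48, 51, 243, 449 | 3, 81, 3, 17, 117, 45 |
| 2 | 49, −274, 1799 | 28, 279, −148, 1650 |
| 3 | 7, 98, 63, 5, 139, 796, 2332 | 56, −30, 95, 400, 746, 814, 106 |
| 4 | 90, −17, 17, 133, 233, 196, 60, 104, 970 | 9, 56, 112, 93, 70, 89, 116, 70, −45, 84 |
| 5 | 12, 129, 112, 31, 1, 167, 508, 746, 238 | 143, 21, −8, 144, 277, 192, −77, 93, 2167 |
| 6 | 217, 13, 7, 128, 309, 281, 57, 99, 1621 | 25, −58, 170, 230, 153, 55, 4, −10, 57, 600 |
| 7 | 7, 156, 132, 37, −42, 263, 983, 1634, 929 | 79, 223, 53, 80, 247, 401, 444, 417, 422, 392 |
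| 8 | 297, −18, 30, 119, 458, 461, 131, 326, 3562 | 243, −244, 294, 549, 397, 82, −31, 255, 789, 970 |
| 9 | 4, 270, 204, 148, −99, 197, 1234, 2326, 1295 | 9, 595, 102, −111, 63, 350, 393, 108, 9, 1393 |

Row 1 is needed at $C=C_\infty$ itself. For $\mu=0.58$, equation (5) gives $0.4286<C_\infty<0.4287$. The same polynomials work on this whole interval:

- The condition $\tilde U(1)\ge2\beta Z_1$ holds throughout.
- The residual $R_\chi$ increases as $C$ is lowered, since $\partial_CR_\chi\le-8(1.28)+4(0.33)<0$.
- We have $|\partial_CR_U|<3$, and (22) still holds after $3$ is subtracted from every entry for $R_U$.

Hence $\Phi_\infty<0$ at $\mu=0.58$.

**Proof of the theorem.** The range of regularity was found in Sec. 3. We have just seen that $\Phi_\infty<0$ at $\mu=0.58$. At $\mu=0.6$, where $C_\infty>0.427$, row 3 and Proposition 2 give $\Phi_\infty>0$. By Proposition 3, $\Phi_\infty$ therefore has a single zero $\mu_*\in(0.58,0.60)$, and it is negative before this zero and positive after it.

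Propositions 1 and 2 now give (a) and (b). Rows 2–9 give (c). ∎

### 5.4 Comparison with earlier estimates

**Table 3.** The limit of regularity, from (1), and the critical compactness.

| $\mu$ | $C_\infty$ | $C_*$ | Estimate in [11] |
|---|---|---|---|
| 0.1 | 0.4428 | $C_\infty$ | – |
| 0.2 | 0.4409 | $C_\infty$ | – |
| 0.3 | 0.4386 | $C_\infty$ | – |
| 0.4 | 0.4358 | $C_\infty$ | 0.4425 |
| 0.5 | 0.4322 | $C_\infty$ | 0.4277 |
| 0.6 | 0.4277 | (0.424, 0.427) | 0.4130 |
| 0.7 | 0.4217 | (0.404, 0.407) | 0.3982 |
| 0.8 | 0.4136 | (0.382, 0.386) | 0.3835 |
| 0.9 | 0.4023 | (0.359, 0.365) | 0.3540 |
| 1 | 0.3862 | unique; numerically 0.3427 [9] | 0.3392 |

For $\mu\ge0.6$, our enclosures lie within the grid intervals of [11] and sharpen them. For $\mu=0.4$ and $0.5$, the unstable configurations reported there have $C>C_\infty$, so they are not regular stars. The same is true of the critical configuration reported for $\mu=0.4$.

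Near homogeneity, (1) gives $C_*=\frac49-\frac{2}{135}\mu+O(\mu^2)$. The bound thus approaches the Buchdahl limit from below.

## 6 Speed of sound and the causality condition

Barman and Sharma [11] observed, at five values of $\mu$, that causality is more restrictive than stability. This is true for the whole family.

**Proposition 4.** *For every $\mu\in(0,1]$, one has $C_*>0.3$, while $dp/d\rho\le1$ at the centre requires $C<0.3$.*

*Proof.* Let $C=0.3$ and $\sigma=\sqrt\beta$. Then
$$\phi=\arctan\bigl(\sqrt{8/3}\,\sigma\bigr)-\operatorname{artanh}\frac{\sqrt{0.6}\,\sigma}{1+\sqrt{0.4}}$$
is concave in $\sigma$. To the digits shown, its value and slope are $0.5179$ and $0.049$ at $\sigma=0.8$, and $0.5055$ and $-0.167$ at $\sigma=1$. The two tangent lines give $\tan\phi<0.6$ for all $\beta\le3/2$, and $\tan\phi<0.521$ for $\beta\ge4/3$. Consequently
$$H(0)-\chi_s=-1.2+\tfrac7{15}\beta+\sqrt{0.6\beta}\,\tan\phi<0,\qquad H(1)-\chi_s=-1.2+\tfrac23\beta<0.$$
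By (8) and Lemma 2, the star with $C=0.3$ is stable. Hence $C_*>0.3$.

Now let $0.3\le C<C_\infty$. Then $\cot\phi>5/3$ and $b/\sqrt a\ge2\sqrt{2C}>1.54$. By (2), the central speed of sound satisfies
$$\frac{dp}{d\rho}\bigg|_{r=0}=\frac{\cot\phi}5\left(\cot\phi+\frac b{\sqrt a}\right)>1.\qquad∎$$

In particular, the causal limits above $0.3$ tabulated in [11] are too large.

## 7 Concluding Remarks

Two different mechanisms set the critical compactness of the generalized Tolman VII solution. When the surface density is at least $1-\mu_*$ times the central density, a fraction between $0.40$ and $0.42$, no radial instability occurs. The stable sequence then ends only where the central pressure diverges, and (1) is the exact bound. For more inhomogeneous stars, the fundamental mode becomes unstable first and remains unstable at every higher compactness.

For $\mu>\mu_*$, the threshold is the unique root of $\chi(1)=3+4\beta/3$. We have not found a closed form for it or proved that it decreases at every intermediate $\mu$. For $\mu=1$ we prove its uniqueness without refining the known numerical value. The analysis concerns linear radial perturbations only. By Proposition 4, the stars near either limit have a superluminal central sound speed, and all causal stars of the family lie strictly inside the stable region.
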